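\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Rigorous finite-size bounds on the interaction dependence of level statistics in the random-field XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove two results on the level statistics of the spin-1/2 XXZ ring with $L$ sites, interaction $\Delta$, and a random field of strength $h$.
First, at every disorder strength, the ratios of adjacent level spacings follow the Poisson law as $L\to\infty$ whenever $|\Delta|\le\exp(-L^{2/3}\ln^4L)$.
This interaction exceeds the mean level spacing by a factor $2^{L-o(L)}$.
Level repulsion therefore cannot set in at an interaction exponentially small in $L$, as numerical extrapolations have suggested.
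Second, for prime $L$, the Poisson law also holds at very weak disorder once the ratio $\Delta/h$ is small enough.
It follows that no nontrivial scaling collapse in $h/\Delta^\mu$ with $0<\mu<1$, including the reported value $\mu\approx0.28$, holds uniformly in $0<\Delta\le1$.
\end{abstract}

\maketitle

\section{Introduction}

Many-body localization (MBL) is the persistence of Anderson localization in an interacting system~\cite{baa}.
Its most common numerical diagnostic is the mean ratio $\langle r\rangle$ of adjacent level spacings~\cite{oh}.
This equals $2\ln2-1\approx0.386$ for Poisson statistics and about $0.530$ for Wigner-Dyson (WD) statistics.

Rigorous work has mostly addressed eigenstates and dynamics.
MBL at strong disorder has been derived from an assumption on level attraction~\cite{imbrie,dhh,borgnia}, and without that assumption for chains with heavy-tailed weak bonds~\cite{borgnia}.
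Anomalous heat conduction~\cite{dghp} and localization in fixed energy intervals~\cite{ek} have also been proved.
Poisson statistics is known for classical random spin systems~\cite{bcmn,bk} and for the quantum sun model, whose couplings decay exponentially~\cite{dh}.
None of these results determines the level statistics of the random-field XXZ chain.

For that chain, the dependence on interaction has been studied numerically.
Kudo and Deguchi~\cite{kd} found that data for $12\le L\le16$ and $0<\Delta\le1$ collapse as
\begin{equation}
\langle r\rangle=g\bigl[(h/\Delta^\mu-h_c)L^{1/\nu}\bigr],\qquad \mu\approx0.28,
\label{eq:kd}
\end{equation}
and left its theoretical justification open.
Colbois, Alet, and Laflorencie~\cite{cal} later argued that below a threshold disorder any nonzero interaction restores ergodicity as $L\to\infty$.
How fast the required interaction decreases with $L$ is disputed.
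LeBlond \emph{et al.}~\cite{leblond} located the onset of chaos by the fidelity susceptibility and found a power of the mean level spacing, that is, an exponential in $L$.
Powers of $L$ have been proposed for perturbed integrable systems~\cite{modak,bhg}.
In this paper we prove a subexponential lower bound on the interaction needed to change the level statistics, valid at every disorder strength.
We also prove that Eq.~\eqref{eq:kd} fails at weak coupling.

Section~\ref{sec:model} defines the model and the statistic.
The results are stated in Sec.~\ref{sec:dep} and proved in Sec.~\ref{sec:proof}.
Section~\ref{sec:disc} discusses their scope.

\section{Model and methods}
\label{sec:model}

We study the periodic chain
\begin{equation}
H=\sum_{j=1}^L\bigl(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}+h_jS^z_j\bigr),
\end{equation}
where the $h_j$ are independent and uniform on $[-h,h]$.
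We work in the sector with $N=\lceil L/2\rceil$ up spins, whose dimension is $\mathcal D\ge2^L/(L+1)$.

For an ordered list of $\mathcal D$ levels with spacings $\delta_i$, let $r_i=\min(\delta_i,\delta_{i+1})/\max(\delta_i,\delta_{i+1})$, with $0/0=0$.
Fix a continuous function $F$ on $[0,1]$ and let $\bar F=\int_0^12F(r)(1+r)^{-2}dr$ be its Poisson average.
We measure the distance from Poisson statistics by
\begin{equation}
Z=\frac1{\mathcal D}\max_I\Bigl|\sum_{i\in I}\bigl[F(r_i)-\bar F\bigr]\Bigr|,
\end{equation}
where $I$ runs over all sets of consecutive indices.
By $\langle r\rangle$ we mean the average of $r_i$ over disorder and over any such window containing a fixed fraction of the levels.
If $\E Z\to0$ for $F(r)=r$, then $\langle r\rangle\to2\ln2-1$.

The Jordan-Wigner transformation gives
\begin{equation}
2H=\sum_{\alpha=1}^L\varepsilon_\alpha\bigl(n_\alpha-\tfrac12\bigr)+V,\qquad \|V\|\le L|\Delta|/2,
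\end{equation}
where $V$ is a two-body interaction.
Here $\varepsilon_\alpha$ and $\psi_\alpha$ are the ordered eigenvalues and real normalized eigenvectors of an $L\times L$ matrix $A$.
This matrix has unit hopping, except for a sign $(-1)^{N-1}$ on one bond, and diagonal entries $v_j=2h_j$.
We put $w=2h$ and $b=2+w$, so that $\|A\|\le b$.

We label Fock states by $s=(2n_\alpha-1)_\alpha\in\{\pm1\}^L$.
Their energies at $\Delta=0$ and the gradients of these energies are
\begin{equation}
E_s=\tfrac12\,s\cdot\varepsilon,\qquad \nabla_vE_s=\tfrac12Ms,\qquad M_{j\alpha}=\psi_\alpha(j)^2.
\end{equation}
The matrix $M$ is doubly stochastic, so $\|M\|\le1$.

We use one external result on random operators, Minami's estimate~\cite{minami,gv}.
Add independent diagonal entries with density at most $\varrho$ to a fixed real symmetric $n\times n$ matrix.
Then an interval of length $u$ contains two or more eigenvalues with probability at most $(\pi\varrho nu)^2/2$.
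Suppose $L^{-a}\le h\le L^a$ with $a$ fixed.
Covering $[-b,b]$ by intervals gives, for $A$ and each of its principal submatrices,
\begin{equation}
\Pr(\text{smallest gap}<u)\le L^Cu.
\label{eq:minami}
\end{equation}
Throughout, $L$ is large, $|\cdot|$ is the Euclidean norm, and $C$ denotes constants that depend only on fixed parameters such as $a$ and $F$.

\section{Dependence on disorder and interaction}
\label{sec:dep}

Our main result holds at any fixed disorder, and also when $h$ varies as a power of $L$.

\begin{theorem}
\label{thm:1}
For every $a>0$ and every continuous $F$, we have $\E Z\to0$ as $L\to\infty$, uniformly in
\begin{equation}
L^{-a}\le h\le L^a,\qquad |\Delta|\le\exp\bigl(-L^{2/3}\ln^4L\bigr).
\end{equation}
\end{theorem}

The content of the theorem is the size of the interaction.
Comparing $\|V\|$ with the level spacing would require $|\Delta|\ll2^{-L}$.
To express the result as an onset scale, fix a small $\epsilon_0>0$.
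Let $\Delta_*(L,h)$ be the infimum of $|\Delta|$ over the interactions at which $\langle r\rangle$ differs from $2\ln2-1$ by at least $\epsilon_0$.

\begin{corollary}
For every $h>0$ and all large $L$, $\Delta_*(L,h)\ge\exp(-L^{2/3}\ln^4L)$.
In particular, $\Delta_*$ is larger than every fixed positive power of the mean level spacing.
\end{corollary}

Next we turn to the corner where both couplings are weak.
According to Eq.~\eqref{eq:kd}, the curves $h=x\Delta^\mu$ with $x<h_c$ remain on the WD side all the way into this corner.

\begin{theorem}
\label{thm:2}
For every continuous $F$, we have $\E Z\to0$ as $L\to\infty$ through the primes, uniformly in
\begin{equation}
0<h\le L^{-L},\qquad |\Delta|\le8^{-L}h.
\label{eq:corner}
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:kd}
Let $0<\mu<1$ and $h_c,\nu>0$.
Suppose that, for each fixed value $y$ of the argument of $g$, the error in Eq.~\eqref{eq:kd} tends to zero as $L\to\infty$, uniformly in $0<\Delta\le1$.
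Then $g$ is the constant $2\ln2-1$.
\end{corollary}

Indeed, take $x=h_c+yL^{-1/\nu}$ and $h=x\Delta^\mu$.
As $\Delta\to0$, both $h$ and $\Delta/h$ vanish, so Eq.~\eqref{eq:corner} eventually holds.
Theorem~\ref{thm:2} then gives $g(y)=2\ln2-1$.

\section{Finite-size analysis}
\label{sec:proof}

The difficulty is that $L$ random fields must decorrelate $2^L$ levels.
We first show that the fields move the one-particle energies almost independently.
We then follow the interacting levels to a precision finer than their spacing, and finally give a criterion for Poisson statistics.
The scales are
\begin{equation}
K=\lceil L^{1/3}\ln L\rceil,\qquad t=L^{2/3}(\ln L)^{7/2}.
\end{equation}
They satisfy $K^2\ln L\ll t\ll L^{0.7}$ and $Kt\gg L$.
The assumption of Theorem~\ref{thm:1} implies $|\Delta|\le e^{-20t}$.

\subsection{One-particle estimates}

Klopp~\cite{klopp} showed that the gradients of two Anderson eigenvalues are unlikely to be collinear.
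We need such information for all $L$ gradients together.
The first lemma uses a logarithmic average in the spirit of Herman~\cite{herman}.

\begin{lemma}
\label{lem:det}
$\E\ln|\det M|\ge-CL\ln^2L$.
Consequently, with probability $1-o(1)$, at most $L^{1/3}/2$ singular values of $M$ are smaller than $e^{-2t}$.
\end{lemma}

\begin{proof}
Let $A$ now denote the ring or a segment of it, with $n$ sites.
Let $p(z)=\det(z-A)$, and let $p_j$ be the same determinant with site $j$ removed.
Since $\psi_\alpha(j)^2=p_j(\varepsilon_\alpha)/p'(\varepsilon_\alpha)$, we have
\begin{equation}
|\det M|=|\mathcal C(A)|/\mathcal V(A),\qquad \mathcal V(A)=\prod_{\alpha<\beta}|\varepsilon_\alpha-\varepsilon_\beta|,
\end{equation}
where $\mathcal C(A)$ is the determinant of the matrix of coefficients of $p_1,\dots,p_n$.

Remove a site $x$ to obtain $A'$.
The polynomial $p_x$ is monic and independent of $v_x$.
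Every other $p_j$ is affine in $v_x$, and its slope is minus the corresponding polynomial of $A'$.
Hence $\mathcal C(A)$ is a polynomial in $v_x$ of degree at most $n-1$, and its coefficient of $v_x^{n-1}$ is $\pm\mathcal C(A')$.
For every complex $\zeta$ we have $\E\ln|v_x-\zeta|\ge\E\ln|v_x|=\ln w-1$.
Factoring the polynomial gives
\begin{equation}
\E\ln|\mathcal C(A)|\ge\E\ln|\mathcal C(A')|-Cn\ln L.
\end{equation}

Let $\varepsilon'_1<\dots<\varepsilon'_{n-1}$ be the eigenvalues of $A'$, and put $\varepsilon'_0=-b$ and $\varepsilon'_n=b$.
By interlacing, $\varepsilon_\beta-\varepsilon_\alpha\le\varepsilon'_\beta-\varepsilon'_{\alpha-1}$.
At most $2n$ of these bounds involve $\pm b$.
The others are the factors of $\mathcal V(A')$ with the adjacent differences omitted.
Thus $\mathcal V(A)\le\mathcal V(A')(2b)^{2n}G^{-n}$, where $G$ is the minimum of $1$ and the smallest gap of $A'$.
Equation~\eqref{eq:minami} gives $\E\ln(1/G)\le C\ln L$, so
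\begin{equation}
\E\ln|\det M(A)|\ge\E\ln|\det M(A')|-Cn\ln L.
\end{equation}

Open the ring by removing one site, and then repeatedly remove the middle site of every segment.
The determinant factorizes over segments and equals $1$ for a single site.
Each generation costs at most $CL\ln L$, and there are $O(\ln L)$ generations.
This proves the first claim.
All singular values are at most $1$, so by Markov's inequality the second claim fails with probability at most $CL\ln^2L/(tL^{1/3})\to0$.
\end{proof}

\begin{lemma}
\label{lem:sparse}
With probability $1-o(1)$, $|Mc|\ge e^{-t}|c|$ for every $c\in\mathbb R^L$ with at most $K$ nonzero entries.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:minami} we may assume that all gaps exceed $G=L^{-C}$.
List $K$ orbitals that contain the support of $c$, and normalize $c$ so that $|c_1|=\max_i|c_i|=1$.
Number the sites so that the first orbital has modulus at least $L^{-1/2}$ at site $1$, and consider the $\ell=100K^2\ll L$ sites starting there.
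After sign changes that remove the twisted bond, the orbitals solve
\begin{equation}
u_i(x+1)=(e_i-v_x)u_i(x)-u_i(x-1),
\label{eq:rec}
\end{equation}
where $e_i$ are their energies.
The entries of $Mc$ on these sites are $d(x)=\sum_ic_iu_i(x)^2$.

We now treat the $4K$ numbers $e_i,c_i,u_i(0),u_i(1)$ as free parameters in $[-b,b]$, subject only to
\begin{equation}
|c_1|=1,\qquad |u_1(1)|\ge L^{-1/2},\qquad |e_i-e_1|\ge G\quad(i\ne1).
\end{equation}
Let $\eta=L^{-C_1\ell}$ with $C_1$ a large constant, so that $\eta\ge\sqrt Ke^{-t}$.
It suffices to show that, with high probability, $\max_{x\le\ell}|d(x)|>\eta$ for all such parameters and all $L$ choices of the starting site.

Fix the parameters and divide the window into $50K$ blocks of length $2K$.
The transfer matrices have determinant $1$ and norm at most $L^C$.
Hence $|u_1(x)|\ge L^{-C\ell}$ at one of the first two sites of each block.
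Let $x$ be the first such site, and condition on the fields to its left, which determine this choice.

By Eq.~\eqref{eq:rec}, $u_i(x+2K-2)$ is affine in each of $v_x,\dots,v_{x+2K-3}$.
Its coefficient of $\prod_{j=0}^{K-2}v_{x+2j}$ is
\begin{equation}
\pm u_i(x)\prod_{j=0}^{K-2}(e_i-v_{x+2j+1}).
\end{equation}
In $d(x+2K-2)$, take the coefficient of $\prod_jv_{x+2j}^2$ and evaluate it at $v_{x+2j+1}=e_{j+2}$.
All terms with $i\ne1$ vanish, and the result is
\begin{equation}
c_1u_1(x)^2\prod_{i=2}^K(e_1-e_i)^2,
\label{eq:coef}
\end{equation}
whose modulus is at least $L^{-C\ell}$.

Let $Q$ be a polynomial of degree at most two in one field.
Then $\E|Q|^{-1/4}\le L^C|\mathcal LQ|^{-1/4}$, where $\mathcal LQ$ is either its quadratic coefficient or its value at any point of $[-b,b]$.
To see this, rescale the field to $y$ uniform on $[-1,1]$, factor $Q$, and use the Schwarz inequality with $\E|y-\zeta|^{-1/2}\le C(1+|\zeta|)^{-1/2}$.
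Applying this bound to the $2K-2$ fields in turn, and using Eq.~\eqref{eq:coef}, gives $\E|d(x+2K-2)|^{-1/4}\le L^{C\ell}$.
The conditional probability of $|d(x+2K-2)|\le2\eta$ is therefore at most $\eta^{1/5}$ when $C_1$ is large.
Multiplying over the blocks, we obtain
\begin{equation}
\Pr\bigl(\max_x|d(x)|\le2\eta\bigr)\le\eta^{10K}.
\end{equation}

Each $d(x)$ is Lipschitz in the parameters, with constant $L^{C\ell}\le1/\eta$.
So it is enough to consider a net of mesh $\eta^2$ in the admissible set, which has at most $(3b/\eta^2)^{4K}$ points.
The total failure probability is at most $L(3b)^{4K}\eta^{2K}\to0$.
\end{proof}

\subsection{Perturbation theory in Fock space}

The next lemma is a finite-order version of the Fock-space expansion of Ref.~\cite{agkl}.

\begin{lemma}
\label{lem:pert}
Let $\gamma=e^{-6t}$ and $|\Delta|\le e^{-20t}$.
Suppose that at $v=v_0$ the one-particle gaps exceed $L^{-C}$, and that $|k\cdot\varepsilon|\ge\gamma$ for all nonzero $k\in\{0,\pm1\}^L$ with at most $K$ nonzero entries.
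Then on the ball $|v-v_0|\le\gamma/2L$ there are smooth functions $\tilde E_s(v)$ with
\begin{equation}
|\tilde E_s-E_s|+|\nabla(\tilde E_s-E_s)|\le e^{-19t}.
\label{eq:pert}
\end{equation}
When ordered, they differ from the ordered eigenvalues of $2H$ by at most $8^{-L}$.
\end{lemma}

\begin{proof}
Restrict $2H$ to the Fock states within Hamming distance $K$ of $s$.
Throughout the ball, $E_s$ is at least $\gamma/2$ away from the other unperturbed energies in this set.
The restriction thus has a simple eigenvalue $\tilde E_s$ within $\|V\|$ of $E_s$.
Its eigenvector is
\begin{equation}
\Phi_s=\sum_{j\ge0}(\mathcal RV)^j|s\rangle,\qquad
\mathcal R=\sum_{s'}\frac{|s'\rangle\langle s'|}{\tilde E_s-E_{s'}},
\end{equation}
where $s'\neq s$ runs over the set.
Here $\|\mathcal RV\|\le4\|V\|/\gamma\le q:=e^{-13t}$.
Since $V$ changes at most four occupation numbers, the part of $\Phi_s$ at distance at least $d\ge1$ from $s$ has norm at most $2q^{d/4}$.

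The derivatives of the orbitals are bounded by $L^C$, so the matrix of $V$ in the Fock basis has derivatives bounded by $L^C|\Delta|$.
The Hellmann-Feynman formula gives $|\partial_j(\tilde E_s-E_s)|\le4q^2+L^C|\Delta|$, and Eq.~\eqref{eq:pert} follows.

Only the part of $\Phi_s$ at distance greater than $K-4$ is coupled to states outside the set.
Hence
\begin{equation}
|(2H-\tilde E_s)\Phi_s|\le2\|V\|q^{(K-4)/4}\le e^{-Kt}.
\end{equation}
Let $U$ be the matrix with columns $\Phi_s$, and let $\tilde E={\rm diag}(\tilde E_s)$.
Then $\|2HU-U\tilde E\|\le\chi:=2^{L/2}e^{-Kt}$.
The absolute row and column sums of $U-1$ are at most $2\sum_{d\ge1}(Lq^{1/4})^d$, so $\|U-1\|\le1/2$.

Write $U=OS$ with $O$ unitary and $S\ge1/2$, and put $Y=2O^\dagger HO-\tilde E$.
Adding $2O^\dagger HOS-S\tilde E$ to its adjoint gives $\|YS+SY\|\le2\chi$.
Take the expectation of $YS+SY$ in an eigenvector of $Y$ whose eigenvalue has the largest modulus.
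This yields $\|Y\|\le2\chi\le8^{-L}$, and Weyl's inequality completes the proof.
\end{proof}

\subsection{A criterion for Poisson statistics}

We use factorial moments organized by rank, as in Refs.~\cite{bcmn,bk}.
Here we must also allow for arbitrary offsets, nonlinear corrections, and directions that the disorder does not move.

\begin{lemma}
\label{lem:poisson}
Let $\mathcal S\subset\{\pm1\}^n$ with $|\mathcal S|\ge2^n/(n+1)$.
Let $P$ be an orthogonal projection in $\mathbb R^n$ with $\dim\ker P\le D:=n^{1/3}/2$.
Let $e^{-n^{0.7}}\le\theta\le1/4$, and suppose that $|Pk|\ge\theta$ for all nonzero $k\in\{0,\pm1\}^n$ with at most $n^{1/3}\ln n$ nonzero entries.
For a standard Gaussian vector $\xi$, consider the levels
\begin{equation}
X_s=x_s+n^{-1/2}s\cdot P\xi+R_s(\xi),\qquad s\in\mathcal S.
\label{eq:X}
\end{equation}
Assume that $|x_s|\le e^{n^{0.7}}$, that $|x_s+x_{-s}|\le n^{-2}$ whenever $\pm s\in\mathcal S$, and that $R_s$ is $C^1$ with $|R_s|,|\nabla R_s|\le\kappa:=\theta e^{-\sqrt n}$.
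Let $Z^*$ be the supremum of $Z$ over all ordered lists within $4^{-n}$, entry by entry, of the ordered $X_s$.
Then $\E Z^*\to0$ as $n\to\infty$, uniformly in these data.
\end{lemma}

\begin{proof}
We use three elementary facts.

(F1) At most $n^d$ points of $\{0,\pm1\}^n$ lie within $1/4$ of a $d$-dimensional subspace.
Indeed, their projections are at least $1/2$ apart and lie in a ball of radius $\sqrt n$.

(F2) By Hoeffding's inequality, at most $2^{n+1}e^{-u^2/2}$ sign vectors satisfy $|s\cdot z|>u|z|$.

(F3) Fix $m$, and let $T$ be the matrix with rows $Ps_i/\sqrt n$, $i\le m$.
Suppose its least singular value $\tau$ satisfies $\kappa/\tau\to0$.
Then $(X_{s_i})$ has a density bounded by $\det(TT^{\mathsf T})^{-1/2}$.
If $TT^{\mathsf T}\to1$, this density is uniformly $\prod_i\varphi(y_i-x_{s_i})+o(1)$, where $\varphi$ is the standard normal density.
To see this, condition on the component of $\xi$ in $\ker T$.
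The remaining map is a diffeomorphism of $\mathbb R^m$.
Compared with its affine part, its Jacobian changes by a factor $1+O(\kappa/\tau)$ and its inverse moves by $O(\kappa/\tau)$.

\emph{Step 1: regular labels.}
Let $\epsilon=n^{-1/10}$ and $\mathcal K=\{k\in\{0,\pm1\}^n:|Pk|\le1/4\}$.
By (F1), $|\mathcal K|\le n^D$.
Call $s$ regular if the following hold:
\begin{itemize}
\item[(a)] $s$ does not agree with $k$ on the support of $k$, for any nonzero $k\in\mathcal K$ with $|Pk|<\theta$;
\item[(b)] $|s\cdot Pk|\le\epsilon\sqrt n\,|Pk|$ for all $k\in\mathcal K$;
\item[(c)] $|Ps|^2\ge(1-\epsilon)n$.
\end{itemize}
Each $k$ in (a) has more than $n^{1/3}\ln n$ nonzero entries, so (a) fails for a fraction at most $n^D2^{-n^{1/3}\ln n}$ of the sign vectors.
By (F2), the fractions for (b) and (c) are at most $2n^De^{-\epsilon^2n/2}$ and $2De^{-\epsilon n/2D}$.
For (c) we apply (F2) to an orthonormal basis of $\ker P$.
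All three fractions are $o(1/n)$, so only $o(|\mathcal S|)$ labels are irregular.

\emph{Step 2: retained levels.}
Fix large constants $B$ and $\Lambda$.
Divide the real line into cells $[p/n,(p+1)/n)$.
Let $\mathcal N_p$ be the set of regular labels with $|x_s-p/n|\le B$, and put
\begin{equation}
\lambda_p=\sum_{s\in\mathcal N_p}\varphi(p/n-x_s).
\end{equation}
Call a cell active if $p\ne0,-1$ and $|\mathcal N_p|\ge2^ne^{-n^{3/4}}$.
Cut each active cell into intervals $J$ of length $\delta=\Lambda/\lambda_p$, leaving a shorter remainder.
Then
\begin{equation}
\Lambda\le2^n\delta\le Ce^{n^{3/4}},
\label{eq:delta}
\end{equation}
and there are at most $2|\mathcal S|/\Lambda$ intervals in total.
Retain $X_s$ if it falls in such an interval and $s$ belongs to the corresponding $\mathcal N_p$.

The expected fraction of levels not retained is at most $2e^{-(B-2)^2/2}+o(1)$.
The first term bounds the probability of $|X_s-x_s|>B-1$.
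The remainders and the two central cells contribute $o(1)$, because $X_s$ has bounded density for regular $s$.
Finally, at most $Cne^{n^{0.7}}$ cells have nonempty $\mathcal N_p$, so the cells that fail the size condition involve only $o(|\mathcal S|)$ labels.

\emph{Step 3: Poisson limit in one interval.}
Fix $m$ and subintervals $J_1,\dots,J_m$ of $J$.
We compute the expected number of tuples of distinct labels in $\mathcal N_p$ with $X_{s_i}\in J_i$.
Call a tuple nearly orthogonal if $|s_i\cdot Ps_j|\le\epsilon n$ for all $i\ne j$.
By (F2), at most $2m^22^{mn}e^{-n^{4/5}/2}=o(\lambda_p^m)$ tuples are not.
By (c) and (F3), the nearly orthogonal tuples contribute
\begin{equation}
\prod_{i=1}^m\lambda_p|J_i|+o(1).
\label{eq:moment}
\end{equation}
We show that the other tuples contribute $o(1)$.

Scan such a tuple, and put a label into its \emph{base} if its image under $P$ is at distance at least $n^{-3}$ from the span of the images already chosen.
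Call the base $s_1,\dots,s_\rho$.
Every other label lies within $n^{-3}$ of $\ker P+{\rm span}(s_1,\dots,s_\rho)$.
By (F1), it has at most $n^{D+m}$ possible values once the base is given.
By (F3), the base levels all fall in $J$ with probability at most $n^C\delta^\rho$.
In view of Eq.~\eqref{eq:delta}, summing over all $2^{\rho n}$ bases gives at most $e^{Cn^{3/4}}$.
It is therefore enough to gain a factor $e^{-n^{4/5}/2}$.

If the base is not nearly orthogonal, (F2) provides this factor.
Otherwise $\rho<m$, and a label $s'$ outside the base can be written as
\begin{equation}
s'=\sum_{i\le\rho}c_is_i+y+z,\qquad y\in\ker P,\quad |z|<n^{-3}.
\label{eq:dep}
\end{equation}
Near orthogonality and (c) give $|c|=1+o(1)$, and hence $|y|\le C\sqrt n$.
There are two cases.

Suppose first that some $c_i$ is farther than $n^{-2}$ from $\{0,\pm1\}$.
Round $c$ to precision $n^{-4}$ and $y$ to precision $n^{-3}$, which leaves $n^{CD}$ possibilities.
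For each of them, every coordinate of the rounded $\sum_jc_js_j+y$ must be within $3n^{-3}$ of $\pm1$.
Flipping a coordinate of $s_i$ changes that coordinate of the sum by $2|c_i|$, which is not within $6n^{-3}$ of $0$ or $2$.
Thus $s_i$ is determined by the other base labels, and we gain a factor $2^{-n}n^{CD}$.

In the remaining case, exactly one $c_i$ is within $n^{-2}$ of $\pm1$ and the others are within $n^{-2}$ of $0$.
Then $k=(s_i\mp s')/2$ belongs to $\mathcal K$, and $s_i$ agrees with $k$ on its support.
If $k=0$, then $s'=-s_i$ and $|X_{s_i}+X_{s'}|\le2n^{-2}$.
This is impossible for two levels in the same active cell.
If $k\ne0$, then $|Pk|\ge\theta$ by (a).
By (b) and near orthogonality, $Pk$ is at distance at least $|Pk|/2$ from the span of $Ps_1,\dots,Ps_\rho$.
Hence $Ps'$ is at distance at least $\theta$ from that span, and (F3) applies to the base together with $s'$.
These $\rho+1$ levels fall in $J$ with probability at most $C\delta^{\rho+1}\sqrt n/\theta$.
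We gain a factor $\delta/\theta\le2^{-n/2}$.

Thus Eq.~\eqref{eq:moment} gives all factorial moments.
The retained levels in $J$, rescaled by $\lambda_p$, converge to a unit Poisson process on $[0,\Lambda]$, uniformly in $J$ and in the data.

\emph{Step 4: summation.}
Let $S_J$ be the sum of $F(r)-\bar F$ over consecutive triples of retained levels in $J$.
For a Poisson process conditioned on its number of points, the spacings are proportional to independent exponential variables.
The terms then have mean zero, and nonadjacent terms are independent.
Hence $\E|S_J|\le C\sqrt\Lambda$ in the limit, and the moment bounds justify passing to this limit.
The same holds for the supremum over displacements of size $4^{-n}=o(\delta)$, since $F$ is continuous and the limiting points are distinct.

Consider any window $I$.
Its sum differs from the sum of $S_J$ over the intervals it contains by $O(1)$ terms for each level not retained, $O(1)$ terms for each interval, and the terms of two partially covered intervals.
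The second-moment bound shows that the largest number of retained levels in an interval has mean $O(\sqrt{\Lambda|\mathcal S|})$.
Therefore
\begin{equation}
\limsup_{n\to\infty}\E Z^*\le C\bigl(e^{-(B-2)^2/2}+\Lambda^{-1/2}\bigr),
\end{equation}
where now $C$ depends only on $F$.
Letting $B,\Lambda\to\infty$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

Partition $[-w,w]^L$ into equal cubes with side between $e^{-4t}$ and $2e^{-4t}$.
Call a cube good if it contains a point $v_*$ at which the gaps exceed $L^{-C}$ and the conclusions of Lemmas~\ref{lem:det} and \ref{lem:sparse} hold.
A random field $v_0$ lies in a good cube with probability $1-o(1)$.
Choose one $v_*$ in each good cube and write $M_*=M(v_*)$.
The gap bound implies
\begin{equation}
\|M(v)-M_*\|\le L^Ce^{-4t}\qquad\text{for }|v-v_*|\le Le^{-4t}.
\label{eq:lip}
\end{equation}

Let $k\in\{0,\pm1\}^L$ be nonzero with at most $K$ nonzero entries.
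Then $|M_*k|\ge e^{-t}$.
By Eq.~\eqref{eq:lip}, $k\cdot\varepsilon$ is monotone in some $v_j$ throughout the cube, with slope at least $e^{-t}/(2\sqrt L)$ in modulus.
The conditional probability of $|k\cdot\varepsilon(v_0)|<e^{-6t}$ is thus at most $4\sqrt Le^{-t}$.
There are at most $(3L)^K=e^{o(t)}$ such vectors $k$.
Hence Lemma~\ref{lem:pert} applies at $v_0$ with probability $1-o(1)$.

Let $P$ project onto the right singular vectors of $M_*$ with singular value at least $e^{-2t}$.
Then $\dim\ker P\le L^{1/3}/2$.
Since $|M_*k|\le|Pk|+e^{-2t}|k|$, the vectors $k$ above satisfy $|Pk|\ge\theta:=e^{-t}/2$.
The singular value decomposition provides a matrix $\Gamma$ with $\Gamma^{\mathsf T}M_*=P$ and $\|\Gamma\|\le e^{2t}$.
Put $\Gamma=0$ on the other cubes, and replace the field by
\begin{equation}
v=v_0+\sigma\Gamma\xi,\qquad\sigma=e^{-9t},
\end{equation}
with $\xi$ an independent standard Gaussian vector.
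Within a cube, this shift changes the uniform law by at most $\sqrt L\,|\sigma\Gamma\xi|\,e^{4t}$ in total variation.
The mean of this bound is at most $Le^{-3t}$.
Since $Z$ is bounded, $\E Z$ changes by $o(1)$.

Now fix $v_0$ at which Lemma~\ref{lem:pert} applies.
For $|\xi|\le2L$, the field $v$ stays in the ball of that lemma.
Define $X_s=2\tilde E_s(v)/(\sigma\sqrt L)$, and let $x_s$ be its value at $\xi=0$.
Equations~\eqref{eq:pert} and \eqref{eq:lip} give
\begin{equation}
\nabla_\xi X_s=L^{-1/2}Ps+O(L^Ce^{-2t}).
\end{equation}
So $X_s$ has the form \eqref{eq:X} with $n=L$ and $|R_s|,|\nabla R_s|\le L^Ce^{-2t}\le\kappa$.
Multiplying $R_s$ by a smooth cutoff equal to $1$ on $|\xi|\le L$ extends it to all $\xi$ with bounds of the same form.
Moreover $|x_s|\le L^Ce^{9t}$, and $E_{-s}=-E_s$ gives $|x_s+x_{-s}|\le4e^{-10t}$.

All hypotheses of Lemma~\ref{lem:poisson} hold.
On the event $|\xi|\le L$, which has probability $1-o(1)$, the rescaled spectrum of $H$ is within $4^{-L}$ of the ordered $X_s$.
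Rescaling does not change $Z$, so $Z\le Z^*$ on this event and $\E Z\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:2}}

Let $L$ be an odd prime, and write $v=h\omega$ with $\omega$ uniform on $[-2,2]^L$.
The gauge change by $(-1)^j$ turns the antiperiodic ring into the periodic ring with reversed hopping.
Up to a common sign, the clean one-particle energies are therefore $2$ and the twofold degenerate values $\zeta^m+\zeta^{-m}$, where $\zeta=e^{2\pi i/L}$ and $1\le m\le(L-1)/2$.
A \emph{multiplet} is a set of Fock states with given occupation numbers of these energies.

The clean energies of two multiplets differ, up to sign, by
\begin{equation}
2k_0+\sum_{m\ge1}k_m(\zeta^m+\zeta^{-m}),\qquad k_0+\sum_{m\ge1}k_m=0,
\end{equation}
with integers $|k_0|\le1$ and $|k_m|\le2$.
The minimal polynomial of $\zeta$ is $1+z+\dots+z^{L-1}$, so the difference vanishes only if $k_m=2k_0$ for all $m\ge1$.
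The constraint then forces $Lk_0=0$, and the multiplets coincide.
A nonzero difference is an algebraic integer of degree less than $L/2$, with all conjugates bounded by $2L$.
Its modulus is hence at least $(2L)^{-L/2}$.
Under Eq.~\eqref{eq:corner}, the field and the interaction move each level by much less than this.
The multiplets thus remain separated, and we can treat them one at a time.

Define
\begin{equation}
z_m=\sqrt{\frac2L}\sum_j\omega_j\Bigl(\cos\frac{4\pi mj}L,\ \sin\frac{4\pi mj}L\Bigr)\in\mathbb R^2.
\end{equation}
The components of the $z_m$ are orthonormal coordinates of $\omega$.
Distinct clean one-particle energies differ by at least $L^{-2}$.
Degenerate perturbation theory therefore splits pair $m$ into levels at $\pm h|z_m|/\sqrt{2L}$ from its first-order center, with error $O(h^2L^2)$.
A multiplet with $n$ singly occupied pairs consists of the $2^n$ levels
\begin{equation}
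\text{const}+\frac h{\sqrt{2L}}\sum_ms_m|z_m|+O(h^2L^3+L|\Delta|),\qquad s\in\{\pm1\}^n,
\label{eq:mult}
\end{equation}
where the sum runs over those pairs.
By Hoeffding's inequality, multiplets with $n<L/8$ contain an exponentially small fraction of the levels, and we discard them.

Add to $\omega$ an independent standard Gaussian vector multiplied by $\sigma=e^{-L^{2/3}}$.
This changes its law by at most $L\sigma$ in total variation.
With probability $1-o(1)$, every $|z_m|$ exceeds $L^{-3}$ before the noise is added, and the noise vector has norm at most $L\sigma$.
In each plane, let $\sigma\xi_m$ be the component of the noise along the original $z_m$.
Condition on the original $\omega$ and on all other noise components.

For $|\xi|\le2L$ we have $\partial|z_m|/\partial\xi_m=\sigma[1+O(\sigma^2L^8)]$.
After a cutoff as above, $X_s=\sum_ms_m|z_m|/(\sigma\sqrt n)$ satisfies Lemma~\ref{lem:poisson} with $\mathcal S=\{\pm1\}^n$, $P=1$, and $\theta=1/4$.
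In these units, the error in Eq.~\eqref{eq:mult} is less than $2^{-L}\le4^{-n}$.
The lemma therefore bounds the mean contribution of each multiplet to $\mathcal DZ$ by $o(2^n)$, uniformly.
Each boundary between multiplets affects only two ratios.
Summing over the multiplets gives $\E Z\to0$. \qed

\section{Discussion and conclusions}
\label{sec:disc}

We have proved that the random-field XXZ chain has Poisson gap-ratio statistics at every disorder strength, up to an interaction that is only stretched-exponentially small in $L$.
The proof does not use Anderson localization or any assumption on level attraction.
It applies unchanged to other number-conserving two-body interactions that are independent of the fields and have norm at most $L^C|\Delta|$.

Theorem~\ref{thm:1} excludes an exponential onset scale for the gap ratio.
Reference~\cite{leblond} measured a different quantity, the peak of the fidelity susceptibility.
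If that peak marks the onset of level repulsion, its exponential drift cannot continue to large $L$.
Corollary~\ref{cor:kd} shows that the exponent in Eq.~\eqref{eq:kd} cannot describe the whole range $0<\Delta\le1$.
It does not question the quality of the fit at the sizes and couplings of Ref.~\cite{kd}.

Both theorems concern interactions that vanish as $L$ grows, and our estimates become effective only at sizes far beyond exact diagonalization.
They do not determine the phase boundary at fixed $\Delta$, where Ref.~\cite{cal} finds a nonzero threshold as $\Delta\to0$.
We also do not claim that the exponent $2/3$ is optimal.
It arises because perturbation theory must reach an order $K$ with $K\ln(1/|\Delta|)\gtrsim L$, while Lemma~\ref{lem:sparse} requires $\ln(1/|\Delta|)\gtrsim K^2\ln L$.
Whether the true onset scale at weak disorder is a stretched exponential or a power of $L$ remains open.

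\begin{thebibliography}{99}
\bibitem{baa} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. \textbf{321}, 1126 (2006).
\bibitem{oh} V. Oganesyan and D. A. Huse, Phys. Rev. B \textbf{75}, 155111 (2007).
\bibitem{imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
\bibitem{dhh} W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.
\bibitem{borgnia} D. S. Borgnia \emph{et al.}, arXiv:2612.43760.
\bibitem{dghp} W. De Roeck, L. Giacomin, F. Huveneers, and O. Pro\'sniak, arXiv:2408.04338.
\bibitem{ek} A. Elgart and A. Klein, arXiv:2602.01441.
\bibitem{bcmn} C. Borgs, J. Chayes, S. Mertens, and C. Nair, Random Struct. Algorithms \textbf{34}, 217 (2009).
\bibitem{bk} A. Bovier and I. Kurkova, Commun. Math. Phys. \textbf{263}, 513 (2006).
\bibitem{dh} W. De Roeck and A. Hannani, arXiv:2506.13511.
\bibitem{kd} K. Kudo and T. Deguchi, arXiv:1803.06474.
\bibitem{cal} J. Colbois, F. Alet, and N. Laflorencie, arXiv:2403.09608.
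\bibitem{leblond} T. LeBlond, D. Sels, A. Polkovnikov, and M. Rigol, arXiv:2012.07849.
\bibitem{modak} R. Modak, S. Mukerjee, and S. Ramaswamy, arXiv:1309.1865.
\bibitem{bhg} V. B. Bulchandani, D. A. Huse, and S. Gopalakrishnan, Phys. Rev. B \textbf{105}, 214308 (2022).
\bibitem{minami} N. Minami, Commun. Math. Phys. \textbf{177}, 709 (1996).
\bibitem{gv} G. M. Graf and A. Vaghi, Lett. Math. Phys. \textbf{79}, 17 (2007).
\bibitem{klopp} F. Klopp, Commun. Math. Phys. \textbf{303}, 233 (2011).
\bibitem{herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\bibitem{agkl} B. L. Altshuler, Y. Gefen, A. Kamenev, and L. S. Levitov, Phys. Rev. Lett. \textbf{78}, 2803 (1997).
\end{thebibliography}

\end{document}
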